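\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\cost}{\mathrm{cost}}

\begin{document}

\title{Optimal Search Trees on Trees are NP-Hard to Construct}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complexity of constructing an optimal static search tree on a tree is determined. The problem generalizes the construction of optimal binary search trees, and was neither known to be solvable in polynomial time nor known to be NP-hard. We prove that its decision version is NP-complete, already for trees of diameter $4$ and for trees of maximum degree $3$. We also solve it in $O(n^5)$ time on caterpillars with $n$ vertices, so neither constant can be lowered unless $\mathrm{P}=\mathrm{NP}$. Both results use an exclusion property, like that of optimal prefix codes, which ties the level of a vertex to its weight.
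\end{abstract}

\section{Introduction}

Binary search extends from ordered sets to tree-shaped domains. A target vertex is hidden in a tree $G$, and a query to a vertex $v$ either finds the target or names the component of $G-v$ that contains it. Strategies for this search are studied as data structures \cite{bcikl,bk,js}, and also go by the name of elimination trees.

A \emph{search tree on $G$} is a rooted tree on the vertices of $G$. Its root is any vertex $v$, and the subtrees below the root are search trees on the components of $G-v$. The optimal search-tree problem is to find, for a tree $G$ with $n$ vertices and non-negative weights $w$, a search tree $T$ that minimizes
\[
\cost(T)=\sum_{v} w(v)\, l_T(v),
\]
where $l_T(v)$ is the level of $v$ and the root has level $1$. In the decision version the weights are integers written in binary, and we ask whether the minimum is at most a given bound.

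When $G$ is a path, these are the binary search trees, and Knuth's dynamic program \cite{k} finds an optimal one in $O(n^2)$ time. On a general tree the same program has one subproblem per connected set of vertices, and there may be exponentially many. Whether the problem has a polynomial-time algorithm was left open by Berendsohn and Kozma \cite{bk}, who gave an approximation scheme. Berendsohn, Golinsky, Kaplan and Kozma \cite{bgkk} showed that centroid trees are within a factor of $2$ of the optimum. Sadeh, Kaplan and Zwick \cite{skz} showed that a natural linear program does not solve the problem exactly. Berendsohn \cite{b} gave a pseudo-polynomial algorithm and a fully polynomial approximation scheme.

The closest hardness results concern other problems. The extension from trees to graphs of bounded treewidth is NP-hard \cite{b}. So is the variant in which edges are queried instead of vertices, as Cicalese, Jacobs, Laber and Molinaro \cite{cjlm} proved for trees of diameter $4$ and for trees of bounded degree. To our knowledge, the question has remained open for vertex queries on trees.

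Our arguments have a parallel in the method of Belal and Elmasry \cite{be} for optimal prefix codes. They rely on the \emph{exclusion property}, a part of Gallager's sibling property \cite{g}, by which larger values never lie below smaller ones. The level of a weight can then be found from thresholds and counts, with no need to build the tree. We prove a similar property for search trees on trees and use it twice. In a reduction, it fixes the levels of all the weights up to one binary choice per variable, so that the cost becomes a quadratic function of the choices. In an algorithm, it describes the leaves already queried by one threshold and a constant number of bits.

In this paper we prove that the problem is NP-complete on trees of diameter $4$, and on trees of maximum degree $3$. We complement this with an $O(n^5)$-time algorithm for \emph{caterpillars}, the trees whose non-leaf vertices form a path. The proofs assume only the NP-completeness of {\sc Independent Set} \cite{ka}.

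The word \emph{leaf} always refers to the searched tree, never to the search tree. A vertex and its descendants in $T$ form a connected set of $G$, which we call the \emph{component} of that vertex. We write $w(K)$ for the total weight of a set $K$. Every subtree of an optimal search tree is optimal for its component, and we use this without further mention.

Section 2 establishes the exclusion property for search trees. Section 3 presents the reduction for diameter $4$, and Section 4 adapts it to degree $3$. Section 5 contains the algorithm, and Section 6 some closing comments.

\section{The exclusion property}

A heavier vertex may well lie below a lighter one in an optimal search tree, since a vertex of weight zero can be a good separator. Exclusion does hold when the weights are far enough apart. To show this we need the standard operation of restricting a search tree (see \cite{bk,bgkk}).

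\begin{lemma}\label{restrict}
Let $T$ be a search tree on $G$, and let $K$ be a connected set of vertices. There is a search tree on $K$ in which the level of each vertex $v$ is at most the number of its ancestors in $T$, including $v$, that belong to $K$.
\end{lemma}

\paragraph{Proof.}
Use induction on the size of $G$, and let $z$ be the root of $T$. If $z\notin K$, then $K$ lies in one component of $G-z$, and we pass to that component. If $z\in K$, we take $z$ as the root. Each component of $K-z$ lies in one component of $G-z$, and the induction hypothesis applies to it. \qed
\medskip

For a set $S$ of vertices, let $\sigma_S(T)$ be the sum of their levels in $T$.

\begin{lemma}[exclusion]\label{exclusion}
Let every vertex of $S$ have weight at least $H$, and put $R=w(G)-H|S|$. Suppose that $\sigma_S$ is minimized by a search tree that has all of $S$ in its top $k$ levels. If $H>kR$, then every optimal search tree minimizes $\sigma_S$.
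\end{lemma}

\paragraph{Proof.}
Let $T_0$ be the tree in the hypothesis, and let $T$ satisfy $\sigma_S(T)\ge\sigma_S(T_0)+1$. Build $T'$ by keeping the top $k$ levels of $T_0$, and restricting $T$ to each remaining component by Lemma \ref{restrict}. Then $\sigma_S(T')=\sigma_S(T_0)$, and $l_{T'}(v)\le l_T(v)+k$ for every $v$.

The cost of a tree is $H\sigma_S$ plus its cost under the residual weights, obtained by subtracting $H$ on $S$. These are non-negative and add up to $R$. Hence $\cost(T')-\cost(T)\le -H+kR<0$, and $T$ is not optimal. \qed
\medskip

Call a collection of positive weights \emph{steep} if, in decreasing order, each is larger than the sum of all those after it.

\begin{corollary}\label{steep}
Suppose that only leaves have positive weights, and that these weights are steep. Then every optimal search tree has the $i$-th largest of them at level $i$.
\end{corollary}

\paragraph{Proof.}
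Lemma \ref{exclusion}, with $k=1$ and $S$ consisting of the heaviest leaf, puts that leaf at the root. Its removal leaves a single component, to which the same argument applies. \qed
\medskip

The level of such a leaf is therefore a count of the heavier leaves present. Our reduction lets the search tree choose which leaves are present.

\section{The basic reduction}

We reduce from {\sc Independent Set}. Let $\Gamma$ be a graph with $m$ vertices and $r$ edges, and let $\alpha(\Gamma)$ be the size of its largest independent set. We call its vertices $1,\dots,m$ \emph{variables}. Variable $s$ has the \emph{literals} $s$ and $\bar s$. Under $x\in\{0,1\}^m$, the first is true if $x_s=1$ and the second is true if $x_s=0$. Note that
\begin{equation}\label{alpha}
\min_{x}\Bigl(\sum_{\{u,v\}\in E(\Gamma)}x_ux_v-\sum_{s}x_s\Bigr)=-\alpha(\Gamma),
\end{equation}
because any set of variables becomes independent after deleting one endpoint of each edge inside it.

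\subsection{An illustrative example}

Let $\Gamma$ be a single edge $\{1,2\}$. The tree $G$ has a center adjacent to four \emph{hubs}, one per literal. Every hub has three leaves: two heavy \emph{anchors} and one light \emph{token}. The center and the hubs have weight zero.

\begin{center}
\begin{tabular}{l|cccc}
hub & $h_1$ & $h_{\bar 1}$ & $h_2$ & $h_{\bar 2}$\\ \hline
weight of each anchor & 739 & 756 & 49 & 52\\
weight of the token & 4 & 1 & 3 & 2
\end{tabular}
\end{center}

The four anchors of variable $1$ outweigh everything else. The best way to reach them is to query one of the two hubs, and then the two anchors of the other. We regard the literal of the queried hub as false. Its token is cut off at level $2$, while the token of the true literal stays connected to the center. Levels $4$ to $6$ repeat this for variable $2$. The two surviving tokens then take levels $7$ and $8$, the heavier one first. There are four outcomes.

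\begin{center}
\begin{tabular}{c|c|c|c|c}
$(x_1,x_2)$ & survivors & cost of tokens & cost of anchors & total\\ \hline
$(0,0)$ & $2,1$ & 45 & 7798 & 7843\\
$(1,0)$ & $4,2$ & 61 & 7781 & 7842\\
$(0,1)$ & $3,1$ & 47 & 7795 & 7842\\
$(1,1)$ & $4,3$ & 64 & 7778 & 7842
\end{tabular}
\end{center}

The tokens cost $45+16x_1+2x_2+x_1x_2$. The anchors were chosen to adjust the linear terms, and the total is $7843+x_1x_2-x_1-x_2$.

\subsection{The construction}

\begin{enumerate}
\item Take a center, and a hub $h_\ell$ adjacent to it for every literal $\ell$. All of these have weight zero. Attach two leaves, the anchors of $\ell$, to each $h_\ell$.

\item Let $\{u,v\}$, with $u<v$, be the $j$-th edge of $\Gamma$, and put $b_j=8^{r-j}$. Attach one leaf, a token, to each of the hubs $h_u$, $h_v$, $h_{\bar v}$ and $h_{\bar u}$. Their weights are, respectively,
\[
4b_j,\qquad 2b_j+1,\qquad 2b_j,\qquad b_j .
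\]

\item For a token $t$ at a hub of variable $s$, put $\lambda(t)=3s-1$. Let $F_\ell$ be the sum of $\lambda(t)w(t)$ over the tokens of $h_\ell$. Put $D_j=3m+2(j-1)$ and
\begin{align*}
\tau(x)={}&\sum_{s=1}^m\bigl(x_sF_{\bar s}+(1-x_s)F_s\bigr)\\
&+\sum_{j=1}^r\bigl(b_j(3D_j+4)(1+x_u)+(D_j+1)x_v+x_ux_v\bigr),
\end{align*}
where $u<v$ are the endpoints of the $j$-th edge. Collect terms to find the integers $a_s$ for which
\begin{equation}\label{tau}
\tau(x)=\tau(0)+\sum_s a_sx_s+\sum_{\{u,v\}\in E(\Gamma)}x_ux_v .
\end{equation}

\item For $s=m,m-1,\dots,1$, let $R_s$ be $2|a_s+1|$ plus the total weight of all the tokens and of the anchors of the variables greater than $s$. Put $H_s=3R_s+1$. Give each anchor of a literal $\ell\in\{s,\bar s\}$ the weight $A_\ell$, where
\[
A_s=H_s+\max\{0,-a_s-1\},\qquad A_{\bar s}=H_s+\max\{0,a_s+1\}.
\]
\end{enumerate}

The tree has $1+6m+4r$ vertices and diameter $4$. The numbers in steps 2 and 3 have $O(m+r)$ bits. Since $R_s=13R_{s+1}+4+2|a_s+1|$ for $s<m$, so do those in step 4. The construction thus takes polynomial time.

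\subsection{Proof of correctness}

\paragraph{The choice made at a variable.}
We first consider four anchors on their own.

\begin{lemma}\label{four}
Let $S$ be a set of four leaves of a tree. Suppose that the smallest subtree connecting them has two vertices $h$ and $h'$ of degree $3$. Then the minimum of $\sigma_S$ is $9$. It is attained exactly when the root is $h$ or $h'$, the two leaves of $S$ that the root separates from all the others in $S$ are at level $2$, and the remaining two are at levels $2$ and $3$.
\end{lemma}

\paragraph{Proof.}
In a search tree on any tree, the levels of one leaf add up to at least $1$, and those of two leaves to at least $3$, with equality only for levels $1$ and $2$. The levels of three leaves add up to at least $6$. Indeed, if none of the three is the root, each has level at least $2$. If one is the root, the other two stay in one component, and the sum is at least $1+(2+3)$.

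Consider now the root $z$ of a search tree for the four leaves. If $z\in S$, the other three stay together, so $\sigma_S\ge 1+(3+6)=10$. Otherwise $z$ contributes $4$ to $\sigma_S$ and divides $S$ into groups.
\begin{itemize}
\item If a group has three or more leaves, then $\sigma_S\ge 4+6=10$.
\item If the groups have sizes $2,2$, then $\sigma_S\ge 4+3+3=10$.
\item In the remaining case $z$ is $h$ or $h'$, and the sizes are $1,1,2$. Then $\sigma_S\ge 4+1+1+3=9$, with equality exactly for the stated levels.
\end{itemize}
These levels can be realized, because querying a leaf disconnects nothing. \qed

\paragraph{The levels of an optimal tree.}
Call a token a \emph{survivor} under $x$ if its literal is true. The $j$-th edge has exactly two survivors. In decreasing order, their weights are
\begin{equation}\label{pair}
(4b_j,\;2b_j+x_v)\ \text{ if } x_u=1,\qquad (2b_j+x_v,\;b_j)\ \text{ if } x_u=0 .
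\end{equation}
They add up to at most $7b_j$, so the survivors of all later edges weigh at most $\sum_{i>j}7b_i=b_j-1$. In either pair of (\ref{pair}), the smaller weight is at least $b_j$ and the larger exceeds it by at least $b_j$. The survivors are therefore steep for every $x$.

We say that a search tree \emph{follows} $x$ if it satisfies these conditions.
\begin{enumerate}
\item[(a)] For each variable $s$, the hub of the false literal is at level $3s-2$ and its anchors are at level $3s-1$. The anchors of the true literal are at levels $3s-1$ and $3s$.
\item[(b)] Each token $t$ of a false literal is at level $\lambda(t)$.
\item[(c)] The $i$-th heaviest survivor is at level $3m+i$.
\end{enumerate}

\begin{lemma}\label{follow}
Every $x\in\{0,1\}^m$ is followed by some search tree, and every optimal search tree follows some $x$.
\end{lemma}

\paragraph{Proof.}
Given $x$, work in the component that contains the center. For $s=1,\dots,m$, query the hub of the false literal and then the two anchors of the true one. Next query the survivors in decreasing order, and finish arbitrarily. The leaves of a queried hub become components of their own, one level below it. This tree follows $x$.

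Now let $T$ be optimal. We define $x_1,x_2,\dots$ in turn, maintaining the following invariant before step $s$. Conditions (a) and (b) hold for the variables less than $s$, and some vertex at level $3s-2$ has a component $K_s$ that consists of
\begin{itemize}
\item the center,
\item all hubs, anchors and tokens of the variables $s,\dots,m$, and
\item the hubs and tokens of the true literals of the variables less than $s$.
\end{itemize}
The invariant holds for $s=1$, with $K_1=G$.

Let $S$ be the four anchors of variable $s$. Each weighs at least $H_s$, and $w(K_s)-4H_s\le R_s$. Lemma \ref{four} applies to $S$ in $K_s$, with the two hubs of $s$ as $h$ and $h'$. It shows that $\sigma_S$ is minimized within the top three levels. Since $H_s>3R_s$, Lemma \ref{exclusion} forces the subtree of $T$ on $K_s$ to minimize $\sigma_S$.

By Lemma \ref{four}, the root of that subtree is one of the two hubs. Declare its literal false. Its anchors and tokens are then at level $3s-1$. In the component of the center, the next two queries are the anchors of the true literal. What remains is $K_{s+1}$, whose root is at level $3s+1$. This restores the invariant.

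The only positive weights in $K_{m+1}$ are the survivors, which are leaves and are steep. Corollary \ref{steep} gives (c). \qed

\paragraph{The cost.}
Let $T$ follow $x$. By (c), the survivors of the $j$-th edge are at levels $D_j+1$ and $D_j+2$. By (\ref{pair}), for $x_u=0$ they cost
\[
(2b_j+x_v)(D_j+1)+b_j(D_j+2)=b_j(3D_j+4)+(D_j+1)x_v ,
\]
and for $x_u=1$ they cost
\[
4b_j(D_j+1)+(2b_j+x_v)(D_j+2)=2b_j(3D_j+4)+(D_j+1)x_v+x_v .
\]
By (b), the tokens of a false literal $\ell$ cost $F_\ell$. So the tokens cost $\tau(x)$ in all.

By (a), the anchors of variable $s$ cost
\[
(6s-2)(A_s+A_{\bar s})+A_{\bar s}+(A_s-A_{\bar s})x_s ,
\]
and $A_s-A_{\bar s}=-a_s-1$. Adding these costs to (\ref{tau}), we get
\[
\cost(T)=C+\sum_{\{u,v\}\in E(\Gamma)}x_ux_v-\sum_s x_s ,
\]
where $C=\tau(0)+\sum_s\bigl((6s-2)(A_s+A_{\bar s})+A_{\bar s}\bigr)$ is computable in polynomial time.

By Lemma \ref{follow} and (\ref{alpha}), the optimal cost is exactly $C-\alpha(\Gamma)$. Hence $\Gamma$ has an independent set of size $k$ if and only if some search tree costs at most $C-k$. A search tree is a certificate that can be checked in polynomial time, so we have proved our main theorem.

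\begin{theorem}\label{main}
Deciding whether a weighted tree has a search tree of cost at most a given bound is NP-complete, even for trees of diameter $4$.
\end{theorem}

\subsection{Discussion}

The zero weights are only a convenience. Replace each $w(v)$ by $n^2w(v)+1$. A tree of cost $c$ then costs $n^2c$ plus the sum of its levels, and that sum is less than $n^2$. So the problem stays NP-complete for positive weights.

The center and the hubs may have large degrees. The proof, however, uses little about their neighborhoods, and we exploit this next.

\section{The reduction for bounded degree}

We keep the hubs, the anchors and the tokens, and change the way they are connected.

\begin{enumerate}
\item Replace the center by a path of $2m$ vertices, the \emph{trunk}. Join each hub to a different vertex of the trunk.
\item Leave one anchor of each hub $h_\ell$ adjacent to it. Subdivide the edge to the other anchor by one new vertex for each token of $\ell$, and move each token to its own new vertex.
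\item For the $i$-th heaviest token $t$ of a literal of variable $s$, redefine $\lambda(t)=3s-1+i$.
\end{enumerate}

The new vertices have weight zero, and the tokens keep their weights. The numbers $F_\ell$, $a_s$, $R_s$, $A_\ell$ and $C$ are computed as before from the new $\lambda$, and still have $O(m+r)$ bits. The maximum degree is now $3$.

Lemma \ref{follow} remains valid. In its proof the trunk takes the place of the center, and each hub in $K_s$ is accompanied by its subdividing vertices. The anchors and the tokens are still leaves. The smallest subtree connecting the four anchors of a variable still branches exactly at its two hubs. So Lemmas \ref{exclusion} and \ref{four} again give (a), and Corollary \ref{steep} again gives (c).

Only (b) needs another argument. After the hub of a false literal of variable $s$ is queried, the tokens of that literal share a component with one anchor. By Lemma \ref{four} the anchor is the root of this component, at level $3s-1$, and its removal leaves the rest connected. A literal has at most one token from the $j$-th edge, of weight between $b_j$ and $4b_j$, so its tokens are steep. By Corollary \ref{steep}, the $i$-th heaviest is at level $3s-1+i$, as (b) requires. Conversely, querying that anchor and then these tokens in decreasing order realizes (b) for any $x$.

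The cost was computed from (a), (b) and (c) alone, so the optimum is again $C-\alpha(\Gamma)$.

\begin{theorem}\label{degree}
The problem of Theorem \ref{main} is NP-complete for trees of maximum degree $3$.
\end{theorem}

\section{The algorithm for caterpillars}

\subsection{Overview}

Assume that $n\ge3$, and call the non-leaf vertices of $G$ \emph{inner}. A component that occurs in a search tree is either a single leaf, or a connected set $J$ of inner vertices together with some of the leaves adjacent to $J$. In a caterpillar there are only $O(n^2)$ choices for $J$. The difficulty is the exponential number of choices for the leaves.

We show that, in an optimal tree, the missing leaves are the heaviest ones, apart from a window of constant length in the sorted order. Related arguments are known for trees with two-way comparisons. There, Anderson, Kannan, Karloff and Ladner \cite{akkl} proved weight thresholds for equality tests, and Chrobak and Young \cite{cy} bounded the number of light keys that can be missing.

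\subsection{Excluding light leaves from the top}

Section 2 kept heavy vertices out of the low levels. We now need the opposite direction. The first step bounds the weight of a deep component, as was done for binary search trees in \cite{hlm}.

\begin{lemma}\label{decay}
In an optimal search tree $T$ on $G$, the component $K$ of a vertex with $d\ge1$ proper ancestors satisfies $w(K)\le 2w(G)/d$.
\end{lemma}

\paragraph{Proof.}
Let $c$ be a weighted centroid of $K$, so that each component of $K-c$ weighs at most $w(K)/2$. Build $T'$ with root $c$, restricting $T$ to the components of $G-c$ by Lemma \ref{restrict}.

For $v\in K-c$, let $\delta(v)$ count those of the $d$ ancestors that lie outside the component of $G-c$ containing $v$. Put $\delta(c)=d$, and $\delta(v)=0$ for $v\notin K$. Then $l_{T'}(v)\le l_T(v)+1-\delta(v)$ for every $v$.

A component of $G-c$ meets $K$ in at most one component of $K-c$. Each of the $d$ ancestors is therefore counted by vertices of total weight at least $w(K)/2$. Thus $0\le\cost(T')-\cost(T)\le w(G)-d\,w(K)/2$. \qed

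\begin{lemma}\label{leaf}
If the root of an optimal search tree $T$ on $G$ is a leaf $z$, then $w(z)\ge w(G)/9$.
\end{lemma}

\paragraph{Proof.}
Let $u$ be the neighbor of $z$, let $T'$ be the subtree below $z$, and put $W=w(G)-w(z)$. Then $\cost(T)=\cost(T')+W+w(z)$. We insert $z$ into $T'$ at a lower place.

If $u$ has at most three proper ancestors in $T'$, make $z$ a child of $u$. Otherwise, let $y$ be the ancestor of $u$, possibly $u$ itself, that has exactly four proper ancestors in $T'$, and insert $z$ immediately above $y$. This moves the component of $y$ down one level, and by Lemma \ref{decay} that component weighs at most $W/2$.

In both cases we get a search tree on $G$ of cost at most $\cost(T')+5w(z)+W/2$. The optimality of $T$ gives $W\le 8w(z)$. \qed
\medskip

Fix an order of the leaves of $G$ by non-increasing weight. Let $K$ be a connected set whose set $J$ of inner vertices is not empty, and list the leaves adjacent to $J$ in this order. Call a listed leaf \emph{present} if it belongs to $K$, and \emph{missing} otherwise. We call $K$ \emph{admissible} if the list consists of some missing leaves, then at most $26$ arbitrary entries, and then only present leaves. Single leaves are also admissible.

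\begin{lemma}\label{window}
There is an optimal search tree all of whose components are admissible.
\end{lemma}

\paragraph{Proof.}
We may assume that the weights are positive. Indeed, adding a small enough $\varepsilon>0$ to all of them preserves their order, and a tree optimal for the new weights is optimal for the old.

Let $K$ be a component of an optimal tree that contains an inner vertex. A leaf stays with its neighbor until one of the two is queried. So each missing leaf $z$ is a proper ancestor of all of $K$. Its component $K_z$ contains $K$, and $w(z)\ge w(K_z)/9$ by Lemma \ref{leaf}.

If no missing leaf comes after a present one in the list, we are done. Otherwise, let $y$ be the first present leaf and $z$ the last missing one. It suffices to show that the part of the list from $y$ to $z$ has at most $26$ entries.

The present leaves in this part weigh at least $w(z)$ each and lie in $K_z-z$. There are thus at most $8$ of them.

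Let $z_1,\dots,z_t$ be the missing leaves in this part, ordered from the root downwards. Each of their queries removes at least a ninth of the weight of its component. Hence
\[
w(K_{z_1})/9\le w(z_1)\le w(y)\le w(K)\le (8/9)^t\,w(K_{z_1}).
\]
As $(9/8)^{19}>9$, we have $t\le18$. \qed

\subsection{The algorithm}

We compute a value $f(K)$ for admissible sets $K$, recursively and starting from $G$, which is admissible. Every value is stored once it has been computed.

\begin{enumerate}
\item If $K$ is a single vertex, set $f(K)=w(K)$.
\item Otherwise, consider each $v\in K$ for which all the components of $K-v$ are admissible, and add up their values of $f$.
\item Set $f(K)$ to $w(K)$ plus the smallest of these sums, and record the vertex that attains it. If no vertex qualifies, set $f(K)=\infty$.
\end{enumerate}

By induction, $f(K)$ is the least cost of a search tree on $K$ that has only admissible components. By Lemma \ref{window}, $f(G)$ is the optimal cost, and the recorded vertices form an optimal tree.

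\subsection{Complexity analysis}

We count additions and comparisons of weights at unit cost. Suppose that the tree formed by the inner vertices has at most $p$ leaves of its own, for a constant $p\ge2$. A connected set $J$ of inner vertices is determined by its at most $p$ leaves, so there are $O(n^p)$ such sets. Each gives at most $2^{26}(n+1)$ admissible sets, one for each position and content of the window.

For each admissible set we try at most $n$ roots. A root leaves at most $p$ components that are not single leaves. These can be found, tested for admissibility, and looked up in a trie of characteristic vectors in $O(n)$ time. The total is $O(n^{p+3})$, and caterpillars are the case $p=2$.

\begin{theorem}\label{cat}
An optimal search tree on a caterpillar can be constructed in $O(n^5)$ time. More generally, for fixed $p\ge2$, time $O(n^{p+3})$ suffices if deleting the leaves of $G$ gives a tree with at most $p$ leaves.
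\end{theorem}

Every tree of diameter at most $3$, of maximum degree at most $2$, or of pathwidth at most $1$ is a caterpillar. The trees of Theorem \ref{main} have pathwidth at most $2$, since deleting the center leaves only stars. We thus have the exact boundary for each of the three parameters.

\begin{corollary}
Unless $\mathrm{P}=\mathrm{NP}$, the optimal search-tree problem is solvable in polynomial time on the trees of diameter at most $d$ exactly when $d\le3$, on those of maximum degree at most $d$ exactly when $d\le2$, and on those of pathwidth at most $d$ exactly when $d\le1$.
\end{corollary}

\section{Comments}

We showed that Knuth's algorithm for paths has no polynomial-time counterpart for trees unless $\mathrm{P}=\mathrm{NP}$, and that it has one for caterpillars. In a caterpillar, the leaves removed from a component are essentially described by one weight threshold. In our reduction, the query of a single hub removes leaves of many different magnitudes at once, and this lets one choice take part in many constraints.

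The reduction uses weights with $O(n)$ bits, so it establishes weak NP-hardness. In view of the pseudo-polynomial algorithm in \cite{b}, strong NP-hardness would imply $\mathrm{P}=\mathrm{NP}$.

Two questions remain. One is the complexity of the problem on subdivided stars, which neither the reduction nor the algorithm covers. The other is whether the window of $26$ leaves, which we made no attempt to optimize, can be made short enough for the algorithm to be practical.

\end{document}
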